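\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Ehr{\operatorname{Ehr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Matching polytopes are not Ehrhart positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Shao showed that matching polytopes of forests are Ehrhart positive and conjectured the same for all simple graphs. We disprove this conjecture. To a rooted graph we attach a polynomial that is multiplicative under gluing at the root, and we give a criterion in terms of this polynomial for the existence of negative Ehrhart coefficients. It implies that a class of graphs closed under taking subgraphs and gluing at a vertex has only Ehrhart positive matching polytopes if and only if it consists of forests. We also show that arbitrarily many coefficients can be negative, and we construct explicit bipartite outerplanar counterexamples of maximum degree three and arbitrarily large girth.
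\end{abstract}

\maketitle

\section{Introduction and Results}

Matchings in graphs are a central subject of polyhedral combinatorics. All graphs in this note are finite and simple. The matching polytope $M_G\subset\R^E$ of a graph $G=(V,E)$ is the convex hull of the indicator vectors of its matchings. For $x\in\R^E$ and $u\in V$ we call $x(u)=\sum_{e\ni u}x_e$ the load of $u$. By a theorem of Edmonds~\cite{Edmonds}, in the sharper form due to Pulleyblank and Edmonds~\cite{PE}, $M_G$ is the solution set of
\begin{equation}\label{eq:edmonds}
x_e\geq 0\quad(e\in E),\qquad x(u)\leq 1\quad(u\in V),\qquad \sum_{e\subseteq S}x_e\leq\frac{|S|-1}{2},
\end{equation}
where $S$ ranges over the vertex sets of odd size at least three that induce a $2$-connected subgraph.

Since $M_G$ is a lattice polytope, the number of lattice points in $tM_G$ agrees with a polynomial
\[
\Ehr_G(t)\ =\ 1+c_1(G)\,t+c_2(G)\,t^2+\cdots
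\]
for all integers $t\geq0$~\cite{Ehrhart}. This is the Ehrhart polynomial of $M_G$. If $G$ is bipartite, it counts the labelings of the edges by nonnegative integers in which every vertex has load at most $t$.

A lattice polytope is Ehrhart positive if no coefficient of its Ehrhart polynomial is negative; see~\cite{Liu,FH} for surveys. This property fails in general for order polytopes~\cite{LT} and for matroid polytopes~\cite{Ferroni}. On the other hand, it has recently been established for order polytopes and marked order polytopes of skew shapes~\cite{FMP,JM}, for lattice path matroids~\cite{FMP2}, for series-parallel matroids~\cite{LS} and for polypositroids~\cite{LS2}. Li and Shao deduced the following from their result on series-parallel matroids.

\begin{thm}[{\cite[Section 8]{LS}}]\label{thm:forests}
The matching polytope of a forest is Ehrhart positive.
\end{thm}

They also recorded further positive families and proposed that no assumption on the graph is needed.

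\begin{conj}[{\cite[Section 8]{LS}}]\label{conj:LS}
The matching polytope of every graph is Ehrhart positive.
\end{conj}

In this note we disprove Conjecture~\ref{conj:LS}. The argument has some resemblance to the proof of the positivity theorem of Jochemko and Menon for marked order polytopes~\cite[Theorem 1.3]{JM}. They regard the number of lattice points as a polynomial in the marked values and decompose it by a product formula. The factors are then controlled through their linear terms, by a theorem of Ferroni, Morales and Panova~\cite[Theorem 3.4]{FMP}. Here we mark the load of one vertex, and the resulting product formula amplifies a defect of a single graph until the linear term becomes negative.

Let $G$ be a rooted graph with root $v$. For integers $0\leq a\leq t$ let
\[
f_G(a,t)\ =\ \bigl|\{x\in tM_G\cap\Z^E\colon x(v)\leq a\}\bigr|.
\]
This function agrees with a polynomial in $a$ and $t$ (Lemma~\ref{lem:poly}), which we also denote by $f_G$. We expand it in order polynomials of chains and set
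\[
f_G(a,t)=\sum_{i\geq0}\gamma_i(t)\binom{a+i}{i},\qquad
\Phi_G(\xi,t)=\sum_{i\geq 0}\gamma_i(t)\,\xi^i,\qquad F_G(\xi)=\Phi_G(\xi,0).
\]
We call $F_G$ the \emph{profile} of $G$. For rooted graphs $G$ and $H$, let $G\vee H$ be the rooted graph obtained from their disjoint union by identifying the roots, and let $G^{\vee N}=G\vee\cdots\vee G$ with $N$ factors. We have the following criterion.

\begin{thm}\label{thm:criterion}
Let $G$ be a rooted graph with $|F_G(\xi)|>1$ for some $\xi\in[0,1]$. Then there is a rooted tree $Y$ such that, for every $k\geq1$ and all sufficiently large even $N$,
\[
c_j\bigl((G\vee Y)^{\vee N}\bigr)<0\qquad\text{for } j=1,\ldots,k.
\]
\end{thm}

The profile of a tree maps $[0,1]$ to itself (Proposition~\ref{prop:product}), in agreement with Theorem~\ref{thm:forests}. We show that a single cycle, of any length, can destroy this bound.

\begin{thm}\label{thm:length}
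For all $\ell\geq3$ and $k\geq1$ there is a connected graph $G$ whose cycles are pairwise vertex-disjoint and all have length $\ell$, such that $c_1(G),\ldots,c_k(G)$ are negative.
\end{thm}

Thus Conjecture~\ref{conj:LS} is false, and Theorem~\ref{thm:forests} is best possible in the following sense.

\begin{cor}\label{cor:classes}
Let $\mathcal F$ be a class of graphs that is closed under taking subgraphs and under gluing two members at a vertex. Then the following are equivalent.
\begin{enumerate}
\item $M_G$ is Ehrhart positive for every $G\in\mathcal F$.
\item $c_1(G)\geq0$ for every $G\in\mathcal F$.
\item Every $G\in\mathcal F$ is a forest.
\end{enumerate}
\end{cor}

The graphs in Theorem~\ref{thm:length} come from a limiting argument and have vertices of large degree. Our second application is explicit and uses only degrees two and three. For even $\ell\geq4$ we define in Section~\ref{sec:subcubic} a graph $W_m$ that consists of $2m$ cycles of length $\ell$, arranged in a row and joined by $2m$ bridges (see Figure~\ref{fig:W}). It is bipartite and outerplanar, and its matching polytope has dimension $2(\ell+1)m$.

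\begin{thm}\label{thm:subcubic}
Let $\ell\geq4$ be even. Then $c_1(W_m)<-m!$ for all $m\geq16^{\ell+1}$.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(8,0);
\foreach \x in {0,2,5,7}{
  \draw (\x,0)--(\x,1)--(\x+1,1)--(\x+1,0);
  \fill (\x,1) circle (2pt);
  \fill (\x+1,1) circle (2pt);
}
\foreach \x in {0,...,8}{\fill (\x,0) circle (2pt);}
\end{tikzpicture}
\caption{The graph $W_2$ for $\ell=4$.}
\label{fig:W}
\end{figure}

Two-parameter counts, binomial bases and beta integrals also occur in~\cite{LS}, where they are used to prove positivity. The two operations on rooted graphs in Proposition~\ref{prop:product} are counterparts of the series and parallel convolutions used there. The new ingredient is Proposition~\ref{prop:cycle}: closing a cycle applies a derivative or a difference quotient to the profile.

Since $M_G$ is the stable set polytope of the line graph of $G$, our results also give claw-free perfect graphs whose stable set polytopes are not Ehrhart positive. Our estimates are crude, and we do not determine the smallest counterexample. We make no claim about complete bipartite graphs or about the Birkhoff polytope.

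\section{Proof of Theorem~\ref{thm:criterion}}

The proof rests on a product formula for $\Phi_G$ and on an integral formula that recovers $\Ehr_G$ from $\Phi_G$. We first check that these objects are well defined. Throughout, $v$ denotes the root.

\begin{lem}\label{lem:poly}
The function $f_G(a,t)$ agrees with a polynomial in $\Q[a,t]$ for all integers $0\leq a\leq t$.
\end{lem}

\begin{proof}
We regard $M_{G-v}$ as a face of $M_G$ and claim that
\[
\{x\in tM_G\colon x(v)\leq a\}\ =\ aM_G+(t-a)M_{G-v}.
\]
The right side is clearly contained in the left side. Conversely, write a point $x$ of the left side as a nonnegative combination of matchings with total weight $t$. The matchings covering $v$ have total weight $x(v)\leq a$. Assign them to the first summand, together with weight $a-x(v)$ taken from the other matchings. The remainder lies in $(t-a)M_{G-v}$, which proves the claim. By the theorem of Bernstein and McMullen~\cite{Bernstein,McMullen}, for lattice polytopes $P$ and $Q$ the number of lattice points in $aP+bQ$ is a polynomial in $(a,b)\in\Z_{\geq0}^2$.
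\end{proof}

We have $f_G(t,t)=\Ehr_G(t)$ and $f_G(0,t)=\Ehr_{G-v}(t)$. In particular,
\[
\Phi_G(1,t)=\Ehr_{G-v}(t)\qquad\text{and}\qquad F_G(1)=f_G(0,0)=1.
\]
To compute $\Phi_G$ we substitute $\xi=1/(1-z)$ and work in $\Q[t][[z]]$. Since $\sum_{a\geq0}\binom{a+i}{i}z^a=\xi^{i+1}$, we obtain
\begin{equation}\label{eq:series}
\xi\,\Phi_G=\sum_{a\geq0}f_G(a,t)z^a,\qquad \Phi_G=\sum_{\rho\geq0}h_G(\rho,t)z^\rho .
\end{equation}
Here, for each fixed $\rho$, $h_G(\rho,t)$ is the polynomial in $t$ that counts, for all integers $t\geq\rho$, the lattice points $x\in tM_G$ with $x(v)=\rho$. An identity between such series can therefore be checked coefficient by coefficient for large $t$, and then be specialized to $t=0$.

Let $G^+$ be the graph obtained from $G$ by attaching a pendant edge at $v$, rooted at the new vertex.

\begin{prop}\label{prop:product}
For rooted graphs $G$ and $H$ we have
\[
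\Phi_{G\vee H}=\Phi_G\,\Phi_H\qquad\text{and}\qquad F_{G^+}(\xi)=1-(1-\xi)F_G(1-\xi).
\]
If $G$ is a tree, then $0\leq F_G(\xi)\leq1$ for all $\xi\in[0,1]$.
\end{prop}

\begin{proof}
Every $2$-connected subgraph of $G\vee H$ is contained in $G$ or in $H$. By~\eqref{eq:edmonds}, a vector therefore lies in $tM_{G\vee H}$ if and only if its restrictions lie in $tM_G$ and $tM_H$ and the total load of the root is at most $t$. Hence $h_{G\vee H}(\rho,t)=\sum_{\sigma=0}^{\rho}h_G(\sigma,t)h_H(\rho-\sigma,t)$ for $t\geq\rho$, which is the first identity.

For the same reason $h_{G^+}(\rho,t)=f_G(t-\rho,t)$, and so $F_{G^+}=\sum_{\rho\geq0}f_G(-\rho,0)z^\rho$. The term with $\rho=0$ equals $1$. For the other terms we use
\[
\sum_{\rho\geq1}\binom{i-\rho}{i}z^\rho=(-1)^i\sum_{\rho\geq1}\binom{\rho-1}{i}z^\rho=(-1)^i\Bigl(\frac{z}{1-z}\Bigr)^{i+1}=-(1-\xi)^{i+1},
\]
which gives
\begin{equation}\label{eq:negative}
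\sum_{\rho\geq1}f_G(-\rho,0)z^\rho=-(1-\xi)F_G(1-\xi).
\end{equation}
This proves the second identity. Every rooted tree arises by these two operations from single vertices, which have profile $1$, and both operations preserve the stated bounds.
\end{proof}

\begin{prop}\label{prop:integral}
For every rooted graph $G$ and every complex $t$ with $|t|<1$,
\begin{equation}\label{eq:integral}
\Ehr_G(t)\ =\ \Phi_G(1,t)+\frac{\sin\pi t}{\pi}\int_0^1\frac{\Phi_G(1,t)-\Phi_G(\xi,t)}{1-\xi}\Bigl(\frac{\xi}{1-\xi}\Bigr)^{t}d\xi .
\end{equation}
In particular,
\begin{equation}\label{eq:linear}
c_1(G)\ =\ c_1(G-v)+\int_0^1\frac{1-F_G(\xi)}{1-\xi}\,d\xi .
\end{equation}
\end{prop}

\begin{proof}
Euler's beta integral and the reflection formula give
\[
\frac{\sin\pi t}{\pi}\int_0^1\xi^{j+t}(1-\xi)^{-t}\,d\xi=\frac{t(t+1)\cdots(t+j)}{(j+1)!}=\binom{t+j}{j+1}.
\]
Summing over $j=0,\ldots,i-1$ we obtain
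\[
\binom{t+i}{i}=1+\frac{\sin\pi t}{\pi}\int_0^1\frac{1-\xi^i}{1-\xi}\Bigl(\frac{\xi}{1-\xi}\Bigr)^{t}d\xi .
\]
Multiplying by $\gamma_i(t)$ and summing over $i$ yields~\eqref{eq:integral}. Differentiating at $t=0$ yields~\eqref{eq:linear}.
\end{proof}

The two propositions already give
\[
c_1(G^{\vee N})=N\,c_1(G-v)+\int_0^1\frac{1-F_G(\xi)^N}{1-\xi}\,d\xi,
\]
which tends to $-\infty$ along even $N$ if $|F_G|$ exceeds $1$ somewhere on $[0,1]$. The tree $Y$ serves to control the higher coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For a rooted graph $H$ let $\beta_H(\xi)=\partial_t\Phi_H(\xi,0)/F_H(\xi)$ wherever $F_H(\xi)\neq0$. By Proposition~\ref{prop:product}, $\beta$ is additive with respect to $\vee$.

We first choose $Y$. Let $Y_d=S_d^+$, where $S_d$ is the star with $d$ edges rooted at its center. Then $h_{Y_d}(\rho,t)=\binom{t-\rho+d}{d}$. Pascal's rule gives $\Phi_{Y_d}=\xi\binom{t+d}{d}+(1-\xi)\Phi_{Y_{d-1}}$, and $\Phi_{Y_0}=\xi$. Hence
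\[
\Phi_{Y_d}=\xi\sum_{j=0}^d(1-\xi)^j\binom{t+d-j}{d-j},\qquad F_{Y_d}=1-(1-\xi)^{d+1}.
\]
Let $\theta_j=\sum_{i=1}^j1/i$. For $\xi\in(0,1]$, Chebyshev's sum inequality shows that
\[
\beta_{Y_d}(\xi)=\frac{\sum_{j=0}^d(1-\xi)^j\theta_{d-j}}{\sum_{j=0}^d(1-\xi)^j}\ \geq\ \frac{\theta_0+\cdots+\theta_d}{d+1},
\]
and the right side tends to infinity with $d$. The function $\beta_G$ is bounded on the compact set $\{\xi\in[0,1]\colon|F_G(\xi)|\geq1\}$. Moreover, $0\leq F_{Y_d}\leq 1$, and $F_{Y_d}\to1$ pointwise on $(0,1]$. So we can fix $Y=Y_d$ such that $\Phi=\Phi_{G\vee Y}$, $F=F_{G\vee Y}$ and $\beta=\beta_{G\vee Y}$ satisfy
\[
\max_{[0,1]}|F|>1,\qquad\text{and}\qquad \beta(\xi)\geq1\ \text{ for all $\xi\in[0,1]$ with } |F(\xi)|\geq1.
\]

Choose $1<\nu<\nu'<\max_{[0,1]}|F|$ and let $Z=\{\xi\in[0,1]\colon|F(\xi)|\geq\nu\}$. Since $F(0)=0$ and $F(1)=1$, this is a compact subset of $(0,1)$. For even $N$ put
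\[
I_N=\int_Z\frac{F(\xi)^N}{1-\xi}\,d\xi .
\]
As $|F|\geq\nu'$ on some interval, $I_N$ is bounded below by a positive multiple of $(\nu')^N$.

We apply~\eqref{eq:integral} to $\Gamma_N=(G\vee Y)^{\vee N}$, for which $\Phi_{\Gamma_N}=\Phi^N$, at $t=\tau/N$ with $\tau$ complex and $|\tau|\leq1$. All estimates below are uniform in $\tau$ and $\xi$. First, $\Phi(1,t)^N=O(1)$. Second, for $\xi\in[0,1]\setminus Z$ both $|\Phi(1,t)|$ and $|\Phi(\xi,t)|$ are at most $\nu+O(1/N)$, and hence
\[
|\Phi(1,t)^N-\Phi(\xi,t)^N|=O(N\nu^N)\,|\Phi(1,t)-\Phi(\xi,t)|=O(N\nu^N)\,(1-\xi).
\]
Since $|(\xi/(1-\xi))^t|\leq(\xi(1-\xi))^{-1/2}$ is integrable, the complement of $Z$ contributes $O(\nu^N)$ to~\eqref{eq:integral}. Third, on $Z$ we have
\[
\Phi(\xi,t)^N\Bigl(\frac{\xi}{1-\xi}\Bigr)^{t}=F(\xi)^N\bigl(e^{\tau\beta(\xi)}+O(1/N)\bigr).
\]
Together these estimates give
\[
\Ehr_{\Gamma_N}(\tau/N)=-\frac{\tau}{N}\int_Z\frac{F(\xi)^Ne^{\tau\beta(\xi)}}{1-\xi}\,d\xi+O(I_N/N^2).
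\]
By Cauchy's estimates on the unit disc we may compare the coefficients of $\tau^j$. Since $\beta\geq1$ on $Z$, we find for each fixed $j\geq1$ that
\[
\frac{c_j(\Gamma_N)}{N^j}\ \leq\ -\frac{I_N}{N\,(j-1)!}+O(I_N/N^2),
\]
which is negative for large $N$.
\end{proof}

\section{Applications}

\subsection{The profile of a cycle}

Let $H$ be a rooted graph and let $\ell\geq3$. Write $\ell=2r+2$ or $\ell=2r+3$, according to the parity of $\ell$. Start with a cycle on vertices $u_0,u_1,\ldots,u_{\ell-1}$, in this order, rooted at $u_0$. Glue a copy of $H$ by its root to $u_{2r+1}$. If $\ell$ is odd, also glue a second copy to $u_{2r+2}$. We denote the resulting rooted graph by $C_\ell(H)$.

Let $P_j$ be the path with $j$ edges, rooted at an end. Removing the edges and inner vertices of the path $u_0u_1\cdots u_{2r+1}$ from $C_\ell(H)$ and gluing $P_j$ to $u_{2r+1}$ gives the rooted graph
\[
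D_j=\begin{cases}(H\vee P_j)^+&\text{if $\ell$ is even,}\\ \bigl(H\vee(H\vee P_j)^+\bigr)^+&\text{if $\ell$ is odd.}\end{cases}
\]
We use the abbreviations
\[
\eta=\xi(1-\xi),\qquad A=\xi F_H(\xi),\qquad B=-(1-\xi)F_H(1-\xi),\qquad \Sigma=\xi\sum_{i=0}^{r-1}\eta^iF_{D_{2(r-i)}}.
\]

\begin{prop}\label{prop:cycle}
If $\ell=2r+2$, then
\begin{equation}\label{eq:even}
F_{C_\ell(H)}=\Sigma+\eta^rF_{H^+}-\eta^{r+1}F_{H^+}',
\end{equation}
where the prime denotes the derivative in $\xi$. If $\ell=2r+3$, then
\begin{equation}\label{eq:odd}
F_{C_\ell(H)}=\Sigma+\eta^r(1+2B-2AB)+(1-\xi)^2\,\frac{\eta^r-\xi^{2r}}{2\xi-1}\,A^2-\eta^r(1-\xi)^2\,\frac{(A+B)^2}{2\xi-1}.
\end{equation}
\end{prop}

\begin{proof}
Fix integers $0\leq\rho\leq t$ and write $f(b)=f_H(b,t)$. By~\eqref{eq:edmonds}, the polytope $tM_{C_\ell(H)}$ is cut out by the inequalities of the copies of $H$, by nonnegativity and the bounds on the loads, and, if $\ell$ is odd, by one more inequality for the cycle. Let $\tilde h(\rho)$ be the number of lattice points with load $\rho$ at the root that satisfy all of these inequalities except possibly the last one.

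\emph{Step 1: summing over the path.} Let $p$ and $q$ be the values on the first and the last edge of the path $u_0u_1\cdots u_{2r+1}$, and let $y$ be the value on the other edge at $u_0$. Let $g(q,y)$ be the number of ways to label the remaining edges outside this path. Thus $g(q,y)=f(t-q-y)$ if $\ell$ is even and $q+y\leq t$, $g(q,y)=0$ if $\ell$ is even and $q+y>t$, and
\[
g(q,y)=\sum_{y'=0}^{t-\max(q,y)}f(t-q-y')f(t-y-y')\qquad\text{if $\ell$ is odd.}
\]
Let $S$ be the matrix with rows and columns indexed by $0,\ldots,t$ that has $S_{pq}=1$ if $p+q\leq t$ and $S_{pq}=0$ otherwise. Then
\[
\tilde h(\rho)=\sum_{p+y=\rho}\ \sum_{q=0}^t(S^{2r})_{pq}\,g(q,y).
\]
We have $(S^2)_{pq}=t+1-\max(p,q)$. Hence $S^2=\mathbf 1\mathbf 1^{\mathsf T}S+U$, where $\mathbf 1$ is the all-ones column vector and $U_{pq}=-\max(p-q,0)$. Iterating this gives
\[
S^{2r}=U^r+\sum_{i=0}^{r-1}(U^i\mathbf 1)\bigl(\mathbf 1^{\mathsf T}S^{2(r-i)-1}\bigr).
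\]
The matrix $U$ is lower triangular and Toeplitz, with generating function $-z/(1-z)^2=\eta$. So $(U^r)_{pq}=[z^{p-q}]\eta^r$ and $(U^i\mathbf 1)_p=[z^p]\xi\eta^i$. Moreover, $(\mathbf 1^{\mathsf T}S^{j-1})_q$ counts the lattice points of $tM_{P_j}$ with value $q$ on the edge at the root, and therefore $\sum_q(\mathbf 1^{\mathsf T}S^{j-1})_q\,g(q,y)=h_{D_j}(y,t)$. It follows that
\begin{equation}\label{eq:path}
\tilde h(\rho)=[z^\rho]\Bigl(\eta^r\Psi+\xi\sum_{i=0}^{r-1}\eta^i\Phi_{D_{2(r-i)}}\Bigr),
\end{equation}
where $\Psi=\sum_\sigma\Psi_\sigma z^\sigma$ and $\Psi_\sigma=\sum_{q+y=\sigma}g(q,y)$ for $\sigma\leq t$. We will see that each $\Psi_\sigma$ is a polynomial in $t$ for $t\geq\sigma$. Thus we may regard $\Psi$ as an element of $\Q[t][[z]]$ and set $t=0$.

\emph{Step 2: even cycles.} Here $\tilde h(\rho)=h_{C_\ell(H)}(\rho,t)$ and $\Psi_\sigma=(\sigma+1)f(t-\sigma)=(\sigma+1)h_{H^+}(\sigma,t)$. Since $z\,\partial_z=-\eta\,\partial_\xi$, we get $\Psi=\Phi_{H^+}-\eta\,\partial_\xi\Phi_{H^+}$. Setting $t=0$ in~\eqref{eq:path} proves~\eqref{eq:even}.

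\emph{Step 3: odd cycles.} Substituting $b=t-q-y'$ and $b'=t-y-y'$, we see that $\Psi_\sigma$ is the sum of $f(b)f(b')$ over all nonnegative integers $b,b'$ with
\[
|b-b'|\leq\sigma,\qquad b+b'\leq2t-\sigma,\qquad b+b'\equiv\sigma\pmod 2 .
\]
In particular $\Psi_0=\sum_{s=0}^tf(s)^2$. In passing from $\sigma-2$ to $\sigma$ we gain the pairs with $|b-b'|=\sigma$ and lose those with $b+b'=2t-\sigma+2$. So, with $\Psi_{-1}=0$, we have for $1\leq\sigma\leq t$
\[
\Psi_\sigma-\Psi_{\sigma-2}=2\sum_{s=0}^{t-\sigma}f(s+\sigma)f(s)-\sum_{\substack{i,j\geq0\\ i+j=\sigma-2}}f(t-i)f(t-j).
\]
For a polynomial $\varphi$, the polynomial in $n$ that agrees with $\sum_{s=0}^n\varphi(s)$ for $n\geq 0$ takes the value $-\sum_{j=1}^{\sigma-1}\varphi(-j)$ at $n=-\sigma$. Hence all $\Psi_\sigma$ are polynomials in $t$. At $t=0$ we have $\Psi_0=1$ and
\[
\Psi_\sigma-\Psi_{\sigma-2}=-2\sum_{j=1}^{\sigma-1}f(\sigma-j)f(-j)-\sum_{\substack{i,j\geq0\\ i+j=\sigma-2}}f(-i)f(-j).
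\]
By~\eqref{eq:series} and~\eqref{eq:negative}, at $t=0$ we also have $A=\sum_{b\geq0}f(b)z^b$, $B=\sum_{b\geq1}f(-b)z^b$ and $f(0)=1$. Therefore $(1-z^2)\Psi=1-2(A-1)B-z^2(1+B)^2$, that is,
\begin{equation}\label{eq:psi}
\Psi=1+2B-2AB-\kappa\bigl((A+B)^2-A^2\bigr),\qquad \kappa=\frac{z^2}{1-z^2}=\frac{(1-\xi)^2}{2\xi-1}.
\end{equation}

It remains to subtract the points that violate the inequality of the cycle. Again let $t\geq\rho$. Let $s_i\geq0$ be $t$ minus the sum of the values on the two cycle edges at $u_i$, so that $s_0=t-\rho$. If $X$ is the sum of the values on all cycle edges, then
\[
2X-(\ell-1)t=t-(s_0+\cdots+s_{\ell-1})=\rho-(s_1+\cdots+s_{\ell-1}).
\]
The inequality is thus violated exactly when the right side is a positive even number. Conversely, let $s_1,\ldots,s_{\ell-1}$ be nonnegative integers with this property. Since $\ell$ is odd, they determine the values on the cycle edges uniquely. Each value has the form $\frac12(t\pm s_0\pm\cdots\pm s_{\ell-1})$ and so is a positive integer. The two copies of $H$ can then be labeled in $f(s_{2r+1})f(s_{2r+2})$ ways. Consequently the number of violating points is $[z^\rho]\,\kappa\,\xi^{2r}(\xi\Phi_H)^2$. We subtract this from~\eqref{eq:path}, set $t=0$ and insert~\eqref{eq:psi} to obtain~\eqref{eq:odd}.
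\end{proof}

\begin{example}
If $H$ is a single vertex, then $C_\ell(H)$ is a cycle. For $\ell=3,4,5$ the profiles are
\[
3\xi^2-2\xi^3,\qquad \xi^2+2\xi^3-2\xi^4,\qquad \xi^2+4\xi^3-6\xi^4+2\xi^5 .
\]
By~\eqref{eq:linear}, the linear Ehrhart coefficients are $11/6$, $5/2$ and $46/15$. The first two agree with the Ehrhart polynomials $\binom{t+3}{3}$ and $(t+1)(t+2)(t^2+3t+3)/6$ of the triangle and the $4$-cycle.
\end{example}

\subsection{Cycles of prescribed length}

If $H$ is a tree, then so is every $D_j$. By Proposition~\ref{prop:product}, all terms of~\eqref{eq:even} and~\eqref{eq:odd} except the last one are then bounded on $[0,1]$ by a constant that depends only on $\ell$. Here we use that $(\eta^r-\xi^{2r})/(2\xi-1)$ is a polynomial. The last term becomes large if $F_H$ increases steeply near $\xi=1/2$. We obtain such trees by imitating the tribes function of Ben-Or and Linial~\cite{BL}.

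\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $H_d$ be the tree whose root has $2^d$ children, each of which has $d-1$ children that are leaves. By Proposition~\ref{prop:product},
\[
F_{H_d}(\xi)=\bigl(1-(1-\xi)^d\bigr)^{2^d}.
\]
We claim that there are points $\xi_d\to1/2$ with $F_{C_\ell(H_d)}(\xi_d)\to-\infty$ as $d\to\infty$.

If $\ell$ is even, take $\xi_d=1/2$. Then
\[
F_{H_d^+}'(1/2)=F_{H_d}(1/2)+\tfrac12F_{H_d}'(1/2)\ \geq\ d\,(1-2^{-d})^{2^d-1}\ \geq\ d/e,
\]
and the claim follows from~\eqref{eq:even}. If $\ell$ is odd, take $\xi_d=\frac12(1+\frac1d)$. Then $F_{H_d}(\xi_d)\to\exp(-e^{-1})$ and $F_{H_d}(1-\xi_d)\to\exp(-e)$. Hence the value of $A+B$ at $\xi_d$ has a nonzero limit, while $2\xi_d-1=1/d$. The claim follows from~\eqref{eq:odd}.

Now fix $d\geq2$ with $F_{C_\ell(H_d)}(\xi_d)<0$ and let $G=C_\ell(H_d)^+$. Then
\[
F_G(1-\xi_d)=1-\xi_d\,F_{C_\ell(H_d)}(\xi_d)>1,
\]
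so Theorem~\ref{thm:criterion} applies to $G$. The graph $G\vee Y$ is connected and has exactly one cycle. This cycle has length $\ell$ and avoids the root. Thus $(G\vee Y)^{\vee N}$ has the required properties for large even $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Clearly (1) implies (2), and (3) implies (1) by Theorem~\ref{thm:forests}. Suppose that a member of $\mathcal F$ contains a cycle of length $\ell$. Then $\mathcal F$ contains this cycle and a single edge, and hence every connected graph whose blocks are edges or cycles of length $\ell$. By Theorem~\ref{thm:length}, (2) fails.
\end{proof}

\subsection{Graphs of maximum degree three}\label{sec:subcubic}

Let $\ell=2r+2\geq4$. Let $T_0$ be a single vertex and define
\[
T_m=C_\ell(T_{m-1})^+,\qquad W_m=T_m\vee T_m\qquad(m\geq1).
\]
The graph $T_m$ has $(\ell+1)m$ edges and its root has degree one, so $W_m$ has maximum degree three. By~\eqref{eq:even}, each cycle differentiates the profile once, which makes the profile grow factorially.

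We need three classical facts about a real polynomial $F$ of degree $n$. Write $\|\cdot\|$ for the maximum norm on $[0,1]$, and let $L$ be the leading coefficient of $F$. Then
\begin{equation}\label{eq:classical}
\|\sqrt{\eta}\,F'\|\leq n\|F\|,\qquad \|F'\|\leq2n^2\|F\|,\qquad \int_0^1F^2\,d\xi\geq\frac{L^2}{(2n+1)\binom{2n}{n}^2}\geq\frac{L^2}{(2n+1)16^n}.
\end{equation}
The first two are the inequalities of Bernstein and Markov~\cite[Section 5.1]{BE}. The third is the extremal property of the Legendre polynomials~\cite{Szego}.

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Put $n=(\ell+1)m$ and $Q=(\ell+1)^m\,m!$. We apply~\eqref{eq:linear} to $W_m$ and to $T_m$, and use $1-F^2=2(1-F)-(1-F)^2$. Since $c_1$ is additive over disjoint unions, this gives
\begin{equation}\label{eq:square}
c_1(W_m)=2c_1(T_m)-\int_0^1\frac{(1-F_{T_m}(\xi))^2}{1-\xi}\,d\xi .
\end{equation}

We first bound the integral from below. Suppose that $F_H$ has degree $d$ and leading coefficient $L$. Then $F_{H^+}$ has degree $d+1$ and leading coefficient $(-1)^dL$. In particular, $F_{P_{2j}}$ has degree $2j$ and leading coefficient $(-1)^j$. It follows that each of the $r$ summands of $\Sigma$ in~\eqref{eq:even} has leading term $(-1)^{d+r}L\,\xi^{d+\ell}$. The term $\eta^rF_{H^+}$ has smaller degree, and $-\eta^{r+1}F_{H^+}'$ has leading term $(-1)^{d+r}(d+1)L\,\xi^{d+\ell}$. So $F_{C_\ell(H)}$ has degree $d+\ell$ and leading coefficient $\pm(d+r+1)L$. By induction, $F_{T_m}$ has degree $n$, and its leading coefficient has absolute value
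\[
\prod_{j=0}^{m-1}\bigl((\ell+1)j+r+1\bigr)\ \geq\ (\ell+1)^{m-1}(m-1)!\ =\ Q/n .
\]
By the third inequality in~\eqref{eq:classical}, applied to $1-F_{T_m}$, the integral in~\eqref{eq:square} is at least $Q^2/(3n^316^n)$.

Next we bound $c_1(T_m)$ from above. Let $R_j=1+\|F_{T_j}\|\geq2$. Let $j\geq 1$, $H=T_{j-1}$ and $d=(\ell+1)(j-1)$. By Proposition~\ref{prop:product}, the profiles of $H^+$ and of all $D_i$ have norm at most $R_{j-1}$. Using $0\leq\eta\leq1/4$ and Bernstein's inequality in~\eqref{eq:even}, we get $\|F_{C_\ell(H)}\|\leq(\frac43+d+1)R_{j-1}$. Hence
\[
R_j\ \leq\ 2+\|F_{C_\ell(H)}\|\ \leq\ (d+4)R_{j-1}\ \leq\ (\ell+1)j\,R_{j-1}.
\]
Since $R_0=2$, the profiles of $T_j$ and $C_\ell(T_{j-1})$ have norm at most $2Q$ for all $j\leq m$.

We pass from $T_j$ to $T_{j-1}$ by deleting the root and then the vertices $u_0,u_1,\ldots,u_{\ell-2}$ of the last cycle, one at a time. At each step we apply~\eqref{eq:linear}, with the vertex to be deleted as the root. The rooted graphs that occur are $T_j$, $C_\ell(T_{j-1})$, and the graphs obtained from $T_{j-1}$ by at most $\ell-2$ applications of the operation $^+$. The profiles of the latter have norm at most $R_{j-1}+\ell\leq(\ell+1)R_{j-1}\leq 2Q$. Thus every profile $F$ that occurs has degree at most $n$ and norm at most $2Q$. Since $F(1)=1$, Markov's inequality gives
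\[
\Bigl|\int_0^1\frac{1-F(\xi)}{1-\xi}\,d\xi\Bigr|\ \leq\ \|F'\|\ \leq\ 4n^2Q .
\]
After $\ell m\leq n$ deletions we reach $T_0$, and $c_1(T_0)=0$. So $c_1(T_m)\leq4n^3Q$, and~\eqref{eq:square} yields
\[
c_1(W_m)\ \leq\ 8n^3Q-\frac{Q^2}{3n^3\,16^n}.
\]

Finally let $m\geq16^{\ell+1}$. Then $n/e>\frac32\cdot16^{\ell+1}$, and so $Q\geq(n/e)^m>(3/2)^m16^n$. Since $m\geq2^{20}$ and $n\leq m^2$, we also have $(3/2)^m\geq48m^{12}\geq48n^6$. Therefore
\[
c_1(W_m)\ <\ 8n^3Q-16n^3Q\ <\ -m!\,. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
M.~Ben-Or and N.~Linial, \emph{Collective coin flipping}, in: Randomness and Computation, Adv. Comput. Res. 5, JAI Press, 1989, 91--115.

\bibitem{Bernstein}
D.~N. Bernstein, \emph{The number of integral points in integral polyhedra}, Funct. Anal. Appl. 10 (1976), 223--224.

\bibitem{BE}
P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Grad. Texts in Math. 161, Springer, 1995.

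\bibitem{Edmonds}
J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B 69 (1965), 125--130.

\bibitem{Ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris 254 (1962), 616--618.

\bibitem{Ferroni}
L.~Ferroni, \emph{Matroids are not Ehrhart positive}, Adv. Math. 402 (2022), 108337.

\bibitem{FH}
L.~Ferroni and A.~Higashitani, \emph{Examples and counterexamples in Ehrhart theory}, EMS Surv. Math. Sci. (2024).

\bibitem{FMP}
L.~Ferroni, A.~H. Morales and G.~Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.

\bibitem{FMP2}
L.~Ferroni, A.~H. Morales and G.~Panova, \emph{Ehrhart positivity for lattice path matroids}, arXiv:2605.22673.

\bibitem{JM}
K.~Jochemko and K.~Menon, \emph{Ehrhart positivity for marked order polytopes}, arXiv:2604.08394.

\bibitem{LS}
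Y.~Li and S.~Shao, \emph{Series-parallel extensions and Ehrhart positivity}, arXiv:2610.03122.

\bibitem{LS2}
Y.~Li and S.~Shao, \emph{Polypositroids are Ehrhart positive}, arXiv:2611.36392.

\bibitem{Liu}
F.~Liu, \emph{On positivity of Ehrhart polynomials}, in: Recent Trends in Algebraic Combinatorics, Springer, 2019, 189--237.

\bibitem{LT}
F.~Liu and A.~Tsuchiya, \emph{Stanley's non-Ehrhart-positive order polytopes}, Adv. in Appl. Math. 108 (2019), 1--10.

\bibitem{McMullen}
P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) 35 (1977), 113--135.

\bibitem{PE}
W.~Pulleyblank and J.~Edmonds, \emph{Facets of $1$-matching polyhedra}, in: Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974, 214--242.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

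\end{thebibliography}

\end{document}
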